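# The Integral Cohomology of the Lyons Group

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

The Lyons group $Ly$ is the sporadic simple group of order $2^8\cdot3^7\cdot5^6\cdot7\cdot11\cdot31\cdot37\cdot67$. Its mod 2 cohomology ring was determined by Adem, Karagueuzian, Milgram and Umland [AKMU, Theorem 7.3]. They proved that the ring is detected on two elementary abelian subgroups, a $2^4$ and a $2^3$, and that

$$H^*(Ly;\mathbb F_2)\cong H^*(2^4)^{A_7}\oplus d_7\,\mathbb F_2[d_4,d_6,d_7],$$

where the $d_i$ are Dickson invariants. In this paper we lift their theorem to 2-local integer coefficients, and we find the first non-zero integral homology group of $Ly$.

Let $x_7,h_8,h_{12}$ be the non-zero mod 2 classes in degrees $7,8,12$. With subscripts denoting degrees, put

$$\Omega=\mathbb Z_{(2)}[u_8,u_{12},u_{19}]/(16u_8,\ 8u_{12},\ 4u_{19},\ u_{19}^2),$$

$$\bar H=\mathbb F_2[h_8,h_{12}](1,h_{12}x_7)\ \oplus\ Sq^1H^*(2^4)^{A_7}\ \oplus\ d_7^2\,\mathbb F_2[d_4,d_6^2,d_7].$$

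The second of these is a subring of $H^*(Ly;\mathbb F_2)$, and its middle summand is made explicit in 2.3.

**Theorem 4.2**

There is a short exact sequence

$$0\longrightarrow H^*(Ly;\mathbb Z_{(2)})\longrightarrow\Omega\oplus\bar H\longrightarrow\Omega/2\longrightarrow0$$

which presents the ring $H^*(Ly;\mathbb Z_{(2)})$ as a fibre product. The map to $\bar H$ is reduction mod 2, and $u_8,u_{12},u_{19}$ correspond to $h_8,h_{12},h_{12}x_7$. ∎

The introduction of [AKMU] states that $h_8$ and $h_{12}$ are both hit by $\mathbb Z/8$-Bocksteins. This is right for $h_{12}$, but the order attached to $h_8$ is 16. There is also an infinite family of $\mathbb Z/4$'s, starting in degree 19. The closest earlier work on such higher torsion is the calculation for $PSU_4(3)$ by Adem and Milgram [AM2, §4].

Our second result involves all the primes.

**Theorem 8.1**

$H_i(Ly;\mathbb Z)=0$ for $1\le i\le6$, and $H_7(Ly;\mathbb Z)\cong\mathbb Z/48$. ∎

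Johnson-Freyd and Treumann [JT, Theorem 7.3] proved this vanishing for $i\le3$. At the prime 2, vanishing for $i\le 6$ follows from [AKMU], and it holds for $McL$ as well [AM2]. Integrally, the most highly connected finite group that we know of in the literature is $M_{23}$, for which Milgram [M] found $H_1=\dots=H_4=0$ and $H_5=\mathbb Z/7$ (see also [DE]).

One may ask whether there is an $n$ such that $H_1=\dots=H_n=0$ forces a finite group to be trivial. Theorem 8.1 raises the lower bound for such an $n$ from 5 to 7. (Low-degree vanishing is also the subject of the recent notes [OA], whose treatment of the sporadic groups we have not seen.)

The primes larger than 5 are easy, so we obtain the whole ring $H^*(Ly;\mathbb Z[1/15])$. We fall short of the full ring $H^*(Ly;\mathbb Z)$, since at 3 and 5 we determine it only through degree 8. The mod 2 theorem of [AKMU] is an input and is not reproved.

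The sections are as follows. §1 collects the results that we quote. In §2 we compute $Sq^1$, in §3 the higher Bocksteins, and in §4 the 2-local ring. §5 treats the prime 5, §6 and §7 treat the prime 3, and §8 assembles the results.

Several of the methods are borrowed. The transfer argument in 2.1 is Feshbach's. Bounding the orders of characteristic classes by Galois symmetry is due to Eckmann and Mislin [EM]. The circle method in 5.2 is the one used by Leary [Le1], and 6.3 is an analogue of his differential in [Le2]. Weight arguments with a central $p'$-subgroup go back to Quillen and are applied to sporadic groups in [JT].

Throughout, $A(y_1,\dots,y_n)$ is the free $A$-module on the $y_i$, a bar on an integral class denotes reduction mod $p$, and $\delta$ is the integral Bockstein.

## §1. PRELIMINARIES

Write $H=H^*(Ly;\mathbb F_2)$, $R=H^*(2^4;\mathbb F_2)^{A_7}$, $D=\mathbb F_2[d_4,d_6,d_7]$ and $J=d_7D$.

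**Theorem 1.1** ([AM1]; [AKMU, 7.1 and 7.3]):

(a) $R=\mathbb F_2[d_8,d_{12},d_{14},d_{15}](1,a_{18},a_{20},a_{21},a_{24},a_{25},a_{27},a_{45})$.

(b) Restriction to $2^4$ and $2^3$ embeds $H$ in $R\times(\mathbb F_2[d_4^2,d_6^2]\oplus J)$. The image contains $h_8=(d_8,d_4^2)$ and $h_{12}=(d_{12},d_6^2)$. The projection $H\to R$ is onto, with kernel $0\times J$. ∎

Let $B=\mathbb F_2[h_8,h_{12}]$, which we identify with either of its projections. Recall that $Sq^1d_6=d_7$ and $Sq^1d_{14}=d_{15}$, and that $Sq^1$ kills the other $d_i$.

Reducing the second coordinate mod $J$ gives a ring homomorphism $\phi:H\to B$. It factors through $R$, is the identity on $B$, and kills $Sq^1H$. Since $(r,\phi(r))\in H$ for all $r\in R$, we have

$$Sq^1H=Sq^1R\times Sq^1J,\qquad Sq^1J=d_7^2\,\mathbb F_2[d_4,d_6^2,d_7].$$

Put $x_7=(0,d_7)$, $x_{11}=(0,d_4d_7)$ and $x_{18}=(a_{18},0)$. In degrees at most 12, a basis of $H$ is $1,x_7,h_8,x_{11},h_{12}$.

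The following facts are in [Ly] and [Co]; for (b) see also [Ol, §5].

**Proposition 1.2**:

(a) $Ly$ has one class of involutions, with centralizer $2A_{11}$.

(b) Every element of order 3 is central in a Sylow 3-subgroup. There is a maximal subgroup $Q{:}\Gamma=3^{2+4}{:}2A_5.D_8$. Here $Q$ is special with centre of order 9, and $\Gamma$ acts faithfully on $Q/Z(Q)$.

(c) $Ly$ contains $G_2(5)$ and a maximal subgroup $Q{:}\Gamma=5^{1+4}{:}4S_6$. Here $Q$ is extraspecial of exponent 5, $\Gamma$ acts faithfully on $Q/Z(Q)$, and the centralizer of $Z(Q)$ in $\Gamma$ is $2A_6$.

(d) For $p=7,11,31,37,67$ the normalizer of a Sylow $p$-subgroup induces on it a group of automorphisms of order $6,5,6,18,22$ respectively. ∎

Let $S$ be a Sylow $p$-subgroup of $G$. A subgroup $P\le S$ is *centric* if $Z(P)$ is a Sylow $p$-subgroup of $C_G(P)$. The stable elements theorem and Alperin's fusion theorem [AKO, I.3.5] give

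**Theorem 1.3**:

Restriction to $S$ is injective on $p$-primary cohomology. A class in $H^*(S)$ comes from $G$ if and only if its restriction to every centric subgroup $P$ is invariant under $N_G(P)$. ∎

For an elementary abelian group of odd order and a linear form $y$ on it, we write $\dot y$ for the corresponding class of degree one, and $y=\beta\dot y$ for the class of degree two. Differentials are written $d^r$.

## §2. THE FIRST BOCKSTEIN

Let $P=H^*(2^4;\mathbb F_2)=\mathbb F_2[y_1,\dots,y_4]$.

**Lemma 2.1**:

The subgroup $A_7\subset L_4(2)$ contains no transvection, and some even power of $d_{14}$ lies in $Sq^1R$.

**Proof**: The 105 involutions of $A_7$ are conjugate, and the 105 transvections of $L_4(2)$ generate $L_4(2)$. This proves the first claim.

Suppose that $v\in\bar{\mathbb F}_2^{\,4}$ has $d_{14}(v)\ne0$. Its coordinates then span an $\mathbb F_2$-space of dimension at least 3. So a non-trivial element of $L_4(2)$ fixing $v$ is a transvection, and $v$ has trivial stabilizer in $A_7$. By interpolation, some element of the ideal $Tr_1^{A_7}(P)\subset R$ is non-zero at $v$.

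The Nullstellensatz now gives $d_{14}^n=Tr(f)$ for some $n$ and some homogeneous $f$. The complex $(P,Sq^1)$ is exact in positive degrees, so $f^2=Sq^1g$ for some $g$. Then $d_{14}^{2n}=Tr(f^2)=Sq^1Tr(g)$. ∎

**Lemma 2.2**:

$Sq^1a_{18}=0$, $Sq^1a_{20}=a_{21}$ and $Sq^1a_{24}=a_{25}$.

**Proof**: Put $f=a_{18}$. Since $R^{19}=0$ we have $Sq^1f=0$. Let $\partial_n$ be the Milnor primitive, the derivation with $\partial_ny_j=y_j^{2^{n+1}}$. Milnor's product formula gives $\partial_1=[Sq^1,Sq^2]$ and $\partial_2=[Sq^1,Sq(0,2)]$. Hence $\partial_1f$ and $\partial_2f$ lie in $Sq^1R$. We claim that neither is zero.

Suppose that $\partial_nf=0$, with $n=1$ or 2. By Euler's identity and $Sq^1f=0$, the gradient of $f$ is killed by the $3\times4$ matrix with rows $(y_j)$, $(y_j^2)$, $(y_j^{2^{n+1}})$. Let $m_j$ be the minor omitting column $j$. It is non-zero, has degree 7 or 11, and does not involve $y_j$. So the $m_j$ have no common factor, and

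$$df=g\sum m_j\,dy_j$$

with $g$ a polynomial of degree 10 or 6. The sum is a determinant and is invariant under $L_4(2)$, so $g\in R$. But $R^{10}=R^6=0$. Thus $df=0$, and $f$ is the square of an element of $R^9=0$, which is absurd.

So the one-dimensional spaces $R^{21}$ and $R^{25}$ lie in $Sq^1R$. Finally, $R^{20}=\langle d_8d_{12},a_{20}\rangle$ and $R^{24}=\langle d_8^3,d_{12}^2,a_{24}\rangle$, and the Dickson monomials here are cycles. ∎

**Proposition 2.3**:

We have $Sq^1a_{27}=d_{14}^2$, and we may take $a_{45}=a_{18}a_{27}$. The cycles in $R$ form the free module

$$\mathbb F_2[d_8,d_{12},d_{14}^2,d_{15}]\big(1,\ a_{18},\ a_{21},\ a_{25},\ Sq^1(d_{14}a_{20}),\ Sq^1(d_{14}a_{24}),\ b_{42},\ a_{18}b_{42}\big),$$

where $b_{42}=Sq^1(d_{14}a_{27})$. The boundaries are the elements whose coefficients of $1$ and $a_{18}$ lie in $(d_{14}^2,d_{15})$. Thus the $Sq^1$-homology of $R$ is $B(1,a_{18})$.

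**Proof**: By degrees, $Sq^1a_{27}=\lambda d_{14}^2+\mu d_8^2d_{12}+\nu d_8a_{20}$. Applying $Sq^1$ gives $\nu=0$, and applying $\phi$ gives $\mu=0$.

Use the basis in 1.1(a), and work modulo $(d_8,d_{12})$. No monomial in $d_{14},d_{15}$ has degree 46, so $Sq^1a_{45}$ does not involve the basis element 1. If $\lambda=0$, then the coefficient of 1 in every boundary is divisible by $d_{15}$, contrary to 2.1. So $\lambda=1$.

The submodule spanned by the first seven basis elements is a subcomplex. In each of its boundaries the coefficient of $a_{18}$ is divisible by $d_{15}$. Since $Sq^1(a_{18}a_{27})=d_{14}^2a_{18}$, the product $a_{18}a_{27}$ is not in this submodule, and it can replace $a_{45}$.

The complex $R$ is now the direct sum of the acyclic submodules on $a_{20},a_{21}$ and on $a_{24},a_{25}$, and of

$$B(1,a_{18})\otimes\mathbb F_2[d_{14},d_{15}](1,a_{27}).$$

The last factor is free over $\mathbb F_2[d_{14}^2,d_{15}]$ on $1,d_{14},a_{27},d_{14}a_{27}$. These map to $0,d_{15},d_{14}^2,b_{42}$, where $b_{42}=d_{15}a_{27}+d_{14}^3$. The cycles and boundaries can be read off. ∎

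**Corollary 2.4**:

The $Sq^1$-homology of $H$ is $B(1,x_7,x_{11},x_{18})$, and in it $x_7x_{11}=0$.

**Proof**: The homology of $J$ is $d_7\mathbb F_2[d_4,d_6^2]=B(x_7,x_{11})$. The generators $1,a_{18}$ of the homology of $R$ lift to the cycles $1,x_{18}$, so the connecting map vanishes. Finally, $x_7x_{11}=Sq^1(0,d_4d_6d_7)$. ∎

## §3. THE HIGHER BOCKSTEINS

**Lemma 3.1**:

The real permutation representation $\rho$ of $Ly$ on the cosets of $2A_8\subset2A_{11}$ has $w_8(\rho)=h_8$ and $w_{12}(\rho)=h_{12}$.

**Proof**: We have $[Ly:2A_{11}]=1296826875$ and $[2A_{11}:2A_8]=990$. The group $2A_8$ has 211 involutions: the central one, and two over each of the 105 elements of cycle type $2^4$. By 1.2(a), an involution therefore fixes $990\cdot211$ cosets, and its number of 2-cycles is

$$m=495\,(1296826875-211)\equiv8\pmod{16}.$$

On the subgroup it generates, the total Stiefel–Whitney class is $(1+y)^m=1+y^8+\cdots$. So $w_8=h_8$. Wu's formula gives $w_{12}=Sq^4w_8$, which restricts to $Sq^4d_8=d_{12}\ne0$. ∎

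**Proposition 3.2**:

The groups $H^8(Ly;\mathbb Z_{(2)})$ and $H^{12}(Ly;\mathbb Z_{(2)})$ are cyclic, on generators $u_8,u_{12}$ reducing to $h_8,h_{12}$. The order of $u_8$ is 16, and $8u_{12}=0$.

**Proof**: The groups are cyclic because $H^8$ and $H^{12}$ are one-dimensional. We have $H^1=H^2=0$, and $H^3(Ly;\mathbb Z)=H^4(Ly;\mathbb Z)=0$ by [JT] (or by §5 and §7). So the map $BLy\to BO$ classifying $\rho-\dim\rho$ has a unique based lift $f$ to the 7-connected cover $BO\langle8\rangle$.

By Stong [St], $H^*(BO\langle8\rangle;\mathbb F_2)$ has basis $1,w_8,w_{12}$ in degrees at most 13. Hence the 2-local cohomology in degrees 8 and 12 is free of rank one, on classes reducing to $w_8$ and $w_{12}$. Let $u_8,u_{12}$ be their images under $f^*$.

Rationally these classes are multiples of the Pontryagin classes $p_2$ and $p_3$. So the Adams operation $\psi^{13}$ multiplies them by $13^4$ and $13^6$. Since $\rho$ is a permutation representation and 13 is prime to $|Ly|$, we have $\psi^{13}\rho=\rho$. Uniqueness of the lift gives $\psi^{13}f\simeq f$. Therefore $(13^4-1)u_8=0$ and $(13^6-1)u_{12}=0$, that is, $16u_8=8u_{12}=0$.

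Now $Ly\supset2A_6\cong SL_2(9)$ contains the quaternion group $Q_{16}$. By 3.1, $h_8$ is non-zero on its centre. So $u_8$ restricts to a generator of $H^8(Q_{16};\mathbb Z)\cong\mathbb Z/16$. ∎

**Theorem 3.3**:

In the Bockstein spectral sequence of $Ly$ the differentials are $B$-linear, and the higher ones are determined by

$$\beta_2x_{18}=h_{12}x_7,\qquad\beta_3x_{11}=h_{12},\qquad\beta_4x_7=h_8.$$

**Proof**: By 3.2 the elements of $B$ are permanent cycles, $\beta_4x_7=h_8$, and $\beta_sx_{11}=h_{12}$ for some $s\le3$. By 2.4 we have $s\ge2$, and on the page $E_s$

$$0=\beta_s(x_7x_{11})=h_{12}x_7.$$

But $h_{12}x_7\ne0$ in $E_2$. So $s=3$, and $h_{12}x_7$ is hit by $\beta_2$. The only possible source is $x_{18}$.

It follows that $E_3=B(1,x_{11})\oplus\mathbb F_2[h_8]x_7$, that $E_4=\mathbb F_2[h_8](1,x_7)$, and that $E_5=\mathbb F_2$. ∎

In particular, the image of reduction mod 2 is the ring $\bar H=B(1,h_{12}x_7)\oplus Sq^1H$ of §0. There is also a class $u_{19}$ of order 4 reducing to $h_{12}x_7$.

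## §4. THE 2-LOCAL COHOMOLOGY RING

To settle the products we need a suitable complement to the $Sq^1$-homology.

**Lemma 4.1**:

There is a decomposition $H=B(1,x_7,x_{11},x_{18})\oplus K$ with $Sq^1H\subset K$ and $\bar HK\subset K$.

**Proof**: Let $X$ be a hyperplane in the $2^4$. Its stabilizer in $A_7$ has order at least 168 and acts faithfully on $X$, by 2.1. So the stabilizer is $L_3(2)$, and $A_7$ is transitive on hyperplanes. Restriction to $X$ therefore maps $R$ into a copy of $D$. It sends $d_8,d_{12},d_{14},d_{15}$ to $d_4^2,d_6^2,d_7^2,0$.

We have $a_{18}|_X\ne0$, since otherwise $a_{18}$ would be $d_{15}$ times an invariant of degree 3. The only non-zero cycle in $D^{18}$ is $d_4d_7^2$, so $a_{18}|_X=d_4d_7^2$.

The restrictions of $a_{21}$ and $a_{25}$ lie in $Sq^1D\subset\mathbb F_2[d_4,d_6^2,d_7]$. Their degrees are $1$ mod 4, so they are divisible by $d_7^3$. By 2.3, $Sq^1R$ lies in the ideal $(d_{15},d_{14}^2,a_{21},a_{25})$. Thus $Sq^1H$ restricts into $d_7^3D$ on $X$, and it restricts into $d_7^2D$ on the $2^3$ of 1.1.

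Now $D$ is free over $B$ on the monomials $d_4^id_6^jd_7^n$ with $i,j\le1$. Let $K$ consist of the classes in which the coefficients of $1,d_7,d_4d_7$ on the $2^3$, and the coefficient of $d_4d_7^2$ on $X$, all vanish. This is a $B$-module complement as required, and it contains the ideal generated by $Sq^1H$. An element of $K$ has second coordinate in $J$, so $x_7K\subset0\times d_7^2D\subset K$. ∎

**Theorem 4.2**:

There is a short exact sequence

$$0\longrightarrow H^*(Ly;\mathbb Z_{(2)})\longrightarrow\Omega\oplus\bar H\longrightarrow\Omega/2\longrightarrow0.$$

The first map is a ring homomorphism. The second is the difference of the quotient maps $\Omega\to\Omega/2$ and $\bar H\to\bar H/Sq^1H\cong\Omega/2$.

**Proof**: Put $I=\delta K$. Since $y\,\delta(c)=\delta(\bar yc)$, Lemma 4.1 shows that $I$ is an ideal. Reduction maps $I$ onto $Sq^1K=Sq^1H$. If $c\in K$ is a cycle, then $c\in Sq^1H$ by 2.4, so $\delta c=0$. Hence reduction maps $I$ isomorphically onto $Sq^1H$.

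By 3.3, the reductions of the following classes form bases for the images of $\beta_2$, $\beta_3$ and $\beta_4$ respectively:

$$u_8^iu_{12}^ju_{19};\qquad u_8^iu_{12}^j\ \ (j>0);\qquad u_8^i\ \ (i>0).$$

They are killed by 4, 8 and 16 respectively. So $H^*(Ly;\mathbb Z_{(2)})$ is the direct sum of $\mathbb Z_{(2)}$, of $I$, and of cyclic groups of exactly these orders on these classes.

None of these classes has degree 38, so $u_{19}^2\in I$. The quotient by $I$ is therefore $\Omega$. Since $I$ meets the kernel of reduction trivially, the ring is the fibre product of $\Omega$ and $\bar H$ over $\Omega/2$. ∎

By 2.3, the $\mathbb Z/2$ summands are counted by the series

$$\frac{t^{14}}{(1-t^4)(1-t^7)(1-t^{12})}+\frac{1+t^{18}+t^{21}+t^{25}+t^{35}+t^{39}+t^{42}+t^{60}}{(1-t^8)(1-t^{12})(1-t^{15})(1-t^{28})}-\frac{1+t^{18}}{(1-t^8)(1-t^{12})}.$$

The non-zero groups in degrees $1$ through $21$ are as follows.

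| degree | 8 | 12 | 14 | 15 | 16 | 18 | 19 | 20 | 21 |
|---|---|---|---|---|---|---|---|---|---|
| group | $\mathbb Z/16$ | $\mathbb Z/8$ | $\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/16$ | $\mathbb Z/2$ | $\mathbb Z/4$ | $\mathbb Z/8$ | $(\mathbb Z/2)^2$ |

## §5. THE PRIME 5

In this section the default coefficients are $\mathbb F_5$. Let $N=Q{:}\Gamma$ be as in 1.2(c), and put $Z=Z(Q)$ and $V=H^1(Q/Z)$. Let $\omega\in\Lambda^2V$ be the extension class, and put $W=\Lambda^2V/\langle\omega\rangle$.

The character tables [Co], [JLPW] show that $V$ is the reduction of a 4-dimensional character of $2A_6$. They also show that $W$ and $S^2V$ are absolutely simple projective $A_6$-modules, of dimensions 5 and 10. The centre $C\cong\mathbb Z/4$ of $\Gamma$ acts on $V$ by scalars.

**Lemma 5.1**:

$H^n(N)=0$ for $0<n<7$, and $\dim H^7(N)\le2$.

**Proof**: In the spectral sequence of $Z\to Q\to Q/Z$ we have $d^2\dot z=\omega$ and $d^3z=\pm\beta\omega$. Hence

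$$E_3=\big(\mathbb F_5\oplus V\oplus W\oplus\dot zW\oplus\dot z\Lambda^3V\oplus\langle\dot z\omega^2\rangle\big)\otimes S(V)\otimes\mathbb F_5[z].$$

The group $C$ acts with weight 1 on $V$ and weight 2 on $z,\dot z$. A term of total degree $n$ involving the polynomial factor $S^iV$ has weight $n-i$, or $n-i+1$ if it involves $\dot z$. So the terms of weight $0$ mod 4, in degrees 1 to 7, are these:

| degree | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| terms | $\dot zW$ | $zW,\ z^2$ | $z\,V\otimes V$ | $zS^2V,\ W\otimes S^2V$ | $\dot zz^2W,\ \dot zz\omega^2,\ V\otimes S^3V$ |

Only the principal block of $A_6$ contributes to the cohomology of $\Gamma$, so we may discard all copies of $W$ and $S^2V$. Since $V\otimes V=\mathbb F_5\oplus W\oplus S^2V$, what remains below degree 6 is $z^2$ and $z\beta\omega$. These cancel under $d^3$.

What remains in degree 6 is a summand of $W\otimes S^2V$. It is projective and has no invariants. It lies in the bottom row, so no differential hits degree 7.

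The space $\mathrm{Hom}_{2A_6}(V,V\otimes S^2V)$ is one-dimensional, spanned by the map given by $\omega$. That map is killed by the split surjection $V\otimes S^2V\to S^3V$. So $V\otimes S^3V$ has no invariants, and $\dim H^7(Q)^\Gamma\le1$.

Thus $H^i(\Gamma;H^j(Q))=0$ for $1\le j\le6$ and all $i$. Finally, $H^*(\Gamma)=H^*(S_6)$ vanishes in degrees 1 to 6 and is one-dimensional in degree 7. ∎

For a complex representation $\rho$, let $s_4(\rho)$ be the 5-primary part of the sum of the fourth powers of its Chern roots. This class in $H^8(-;\mathbb Z)$ is additive, and $s_4(\psi^j\rho)=j^4s_4(\rho)$. If $\rho$ has rational character, then $\psi^2\rho=\rho$ on a Sylow 5-subgroup, so $5s_4(\rho)=0$.

**Lemma 5.2**:

Let $E$ be extraspecial of order 125 and exponent 5, with $c$ generating its centre. Let $\rho$ be a representation of $E$ with rational character. Then $s_4(\rho)$ is inflated from $E/\langle c\rangle$ if and only if 5 divides $m=(\rho(1)-\rho(c))/25$.

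**Proof**: The faithful irreducible representations are $\psi^j\vartheta$ for $1\le j\le4$, of dimension 5, and each occurs $m$ times in $\rho$. Since $\psi^6\vartheta=\vartheta$, we have $5s_4(\vartheta)=0$. So $s_4(\rho)\equiv-m\,s_4(\vartheta)$ modulo inflated classes. It remains to show that $s_4(\vartheta)$ is not inflated.

Form the central product $\tilde E=S^1\circ E$, and extend $\vartheta$ so that $S^1$ acts by scalars. Let $z$ generate $H^2(BS^1;\mathbb Z)$. The Euler class $e$ of the circle bundle $BE\to B\tilde E$ restricts to $5z$, and $s_4(\vartheta)$ restricts to $5z^4$.

If $s_4(\vartheta)$ were inflated on $E$, the Gysin sequence would give $s_4(\vartheta)=ey+w$ on $\tilde E$, with $w$ inflated from $\tilde E/S^1$. Then $y$ would restrict to $z^3$. But $z^3$ does not extend from $\langle c\rangle$ to $E$, because $d^3z^3=\pm3z^2\beta\omega\ne0$ in the mod 5 spectral sequence of $E$. ∎

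**Theorem 5.3**:

$H^n(Ly;\mathbb Z)$ has no 5-torsion for $n\le8$.

**Proof**: By 5.1 only $n=8$ remains, and the 5-torsion subgroup $H^8(N;\mathbb Z)[5]$ has dimension at most 2.

Let $\rho_1$ be the permutation representation of $S_6$ on six points, inflated to $N$. Each faithful irreducible representation of $Q$ extends to $Q{:}2A_6\subset Q{:}Sp_4(5)$ by the Weil representation [G]. The extension is unique, since $2A_6$ is perfect. Let $\rho_2$ be induced to $N$ from one of these extensions. It restricts to the sum of all four, so its character is rational. It takes the values $100$ at 1, $-25$ on $Z-1$, and $0$ on $Q-Z$.

We show that if $x=n_1s_4(\rho_1)+n_2s_4(\rho_2)$ comes from $Ly$, then $n_1\equiv n_2\equiv0$ mod 5. The two classes then form a basis of $H^8(N;\mathbb Z)[5]$, and the theorem follows.

Let $r,s$ be the short and long simple roots of $G_2(5)$. We may assume that $N$ contains the standard Sylow subgroup. Then $Z=U_{3r+2s}$, and $N=N_{Ly}(Z)$ contains the parabolic subgroup normalizing $Z$. So $Q$ is the product of the five positive root groups involving $s$. The reflection in $s$ conjugates

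$$E=U_rU_{2r+s}U_{3r+s}\quad\text{to}\quad E'=U_{r+s}U_{2r+s}U_{3r+2s}.$$

Both groups are extraspecial of order 125. The centre of $E'$ is $Z$, while a generator of the centre of $E$ lies in $Q-Z$.

The integer $m$ of 5.2 is 0 for $\rho_1$ on both groups. For $\rho_2$ it is 4 on $E$ and 5 on $E'$. So $x$ is inflated on $E'$, hence also on $E$, and $n_2\equiv0$.

Finally, $s_4(\rho_1)$ is non-zero on $U_r$, which acts as a 5-cycle, and is zero on its conjugate $U_{r+s}\subset Q$. So $n_1\equiv0$. ∎

## §6. THE COHOMOLOGY OF $3^{2+4}$ IN LOW DEGREES

In this section and the next the default coefficients are $k=\mathbb F_9$, and $\mathcal O$ is the ring of Witt vectors of $k$. Let $N=Q{:}\Gamma$ be as in 1.2(b), and put $Z=Z(Q)$ and $V=Q/Z$.

**Lemma 6.1**:

We may identify $V=k^2$, $Z=k$ and $Q=V\times Z$, with

$$(v,z)(v',z')=(v+v',\ z+z'+\det(v,v')).$$

The group $\Gamma$ acts as a subgroup of $\Gamma L_2(9)$. It contains $C\cdot SL_2(5)$ with index 2, where $C=k^*$ is the group of scalars, and the other coset contains an element $\gamma$ which is not $k$-linear.

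**Proof**: The only faithful 4-dimensional $\mathbb F_3SL_2(5)$-module is $k^2$, with $SL_2(5)\subset SL_2(9)$. The normalizer of $SL_2(5)$ in $GL_4(3)$ has order at most $|C|\cdot|\mathrm{Aut}\,SL_2(5)|=960=|\Gamma|$, so it equals $\Gamma$. The outer automorphism exchanges the two 2-dimensional $k$-representations, so $\gamma$ is not $k$-linear.

The perfect group $SL_2(5)$ centralizes $Z$. Its invariant alternating $\mathbb F_3$-forms on $V$ are the traces of the multiples of $\det$, and this identifies the commutator map. Cubing is an equivariant homomorphism $V\to Z$, so it is trivial. The element $-1\in C$ inverts exactly one element in each coset of $Z$, and these elements give the coordinates. ∎

All of $\Gamma L_2(9)$ acts on $Q$. Let $t\in SL_2(5)$ have order 3, let $L$ be its fixed line, and choose a complementary line $L'$. Put $Y=L\times Z$, so that $Q=Y\rtimes L'$. Let $T\subset GL_2(9)$ be the torus preserving $L$ and $L'$.

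Let $l_1,e_1,z_1$ be $k$-linear coordinates on $L,L',Z$, and let $l_2,e_2,z_2$ be their Frobenius conjugates. Put $V_i=\langle l_i,e_i\rangle$. The $T$-weights of $l_1,e_1,z_1$ are $\chi,\chi',\chi\chi'$, where $\chi$ and $\chi'$ have order 8. Changing a subscript from 1 to 2 cubes the weight. We put $\epsilon=(\chi\chi')^4$, and a subscript $\epsilon$ denotes that weight space. With a suitable parameter, $\lambda\in L'$ acts on $H^*(Y)$ by

$$z_1\mapsto z_1+\lambda l_1,\qquad z_2\mapsto z_2+\lambda^3l_2,\qquad l_i\mapsto l_i.$$

The $SL_2(9)$-modules $V_i$, $S^2V_i$, $V_1\otimes V_2$ and $St=S^2V_1\otimes S^2V_2$ are simple, and $St$ is projective. On $SL_2(5)$, the modules $V_1,V_2,S^2V_1,S^2V_2$ remain simple and pairwise non-isomorphic. So $V_1\otimes V_2$ and $St$ have no $SL_2(5)$-invariants.

Consider the spectral sequence of $Z\to Q\to V$, with filtration $F^*$. Up to units, $d^2\dot z_i=\omega_i=\dot l_i\dot e_i$ and $d^3z_i=\beta\omega_i$. Put $\theta_i=\dot z_i\omega_i$.

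**Lemma 6.2**:

The $C$-invariant part of $E_4$ vanishes in total degrees 1 to 5. In degrees 6 and 7 it is as follows, where "conj." denotes the term with the subscripts exchanged.

| degree 6 | | degree 7 | |
|---|---|---|---|
| $E^{6,0}$ | $St$ | $E^{7,0}$ | $St\oplus St$ |
| $E^{4,2}$ | $\theta_1\theta_2$ | $E^{6,1}$ | $\dot z_1\,V_1\otimes S^2V_1\otimes V_2$, conj. |
| $E^{2,4}$ | $z_1^2\,V_1\otimes V_2$, conj. | $E^{5,2}$ | $\theta_1\dot z_2\,V_2\otimes V_2$, conj. |
| | | $E^{3,4}$ | $z_1^2\,V_1\otimes V_2$, conj. |
| | | $E^{2,5}$ | $\theta_1z_1^2$, conj. |

**Proof**: Up to $E_4$, the spectral sequence is a tensor product of two factors, one for each subscript $i$. The third page of a factor is

$$(k\oplus V_i\oplus\dot z_iV_i\oplus k\theta_i)\otimes S(V_i)\otimes k[z_i].$$

Grade it by $w$, where $V_i$ has $w=1$ and $z_i,\dot z_i$ have $w=2$. A term involving the polynomial factor $S^nV_i$ has degree $w+n$, or $w+n-1$ if it involves $\dot z_i$. Taking homology under $d^3$ gives, in the range we need:

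- $w=1$: $V_i$ in degrees 1 and 2.
- $w=2$: $S^2V_i$ in degrees 3 and 4, since $z_i$ kills $\beta\omega_i$.
- $w=4$, degrees $\le4$: $\theta_i$ in degree 3 and $\dot z_iV_i\otimes V_i$ in degree 4, since $d^3z_i^2\ne0$.
- $w=5$, degrees $\le6$: $z_i^2V_i$ in degree 5 and $\dot z_iV_i\otimes S^2V_i$ in degree 6. Here $d^3$ maps $\dot z_iz_iV_i$ isomorphically to $\theta_iS^1V_i$, and is injective on $z_i^2S^1V_i$.
- $w=8$, degrees $\le7$: $\theta_iz_i^2$ in degree 7.

Invariance under $C$ means $w_1+3w_2\equiv0$ mod 8, and total degree at most 7 forces $w_1+w_2\le9$. The non-zero solutions are $(2,2),(4,4),(5,1),(1,5),(8,0),(0,8)$. These give the table. ∎

**Lemma 6.3**:

The $C$-invariant part of $E_\infty^{6,1}$ is the sum of $\dot z_1S^3V_1\otimes V_2$ and its conjugate.

**Proof**: Only $d^4$ on $E^{2,4}$ can hit $E^{6,1}$. We first show that it is injective.

Its source is a simple $\Gamma L_2(9)$-module, since the two summands have different $T$-weights and are exchanged by Frobenius. The source has no composition factor $St$, so $d^5$ vanishes on it. Thus, if $d^4$ is not injective, the class $\dot l_1\dot l_2z_1^2$ survives.

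A representative of weight $\chi^6\chi'^2$ would restrict on $Y$ to this monomial plus terms of the same weight and of lower degree in the $Z$ variables, that is, to

$$\dot l_1\dot l_2z_1^2+\dot z_1z_1(\alpha\,l_1\dot l_2+\alpha'\dot l_1l_2).$$

This class must be invariant under $L'$. Apply $\lambda\in L'$ and take the part linear in $\lambda$. The coefficient of $\dot z_1l_1^2\dot l_2$ is $\alpha$, and that of $\dot l_1\dot l_2z_1l_1$ is $2+\alpha$. They cannot both vanish, so $d^4$ is injective.

Now

$$\mathrm{Hom}_{SL_2(9)}(V_1\otimes V_2,\ V_1\otimes S^2V_1\otimes V_2)=\mathrm{Hom}_{SL_2(9)}\big((k\oplus S^2V_1)\otimes(k\oplus S^2V_2),\ S^2V_1\big)$$

is one-dimensional. So each summand of $E_4^{6,1}$ contains exactly one copy of $V_1\otimes V_2$. In the first summand it is the kernel of the multiplication map to $\dot z_1S^3V_1\otimes V_2$. The image of $d^4$ is the sum of these two copies. ∎

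The next lemma compares this spectral sequence with an integral one.

**Lemma 6.4**:

The $C$-invariant part of $E_\infty^{2,5}$ is zero. The kernel of $\beta$ on $H^7(Q)_\epsilon$ lies in $F^7$.

**Proof**: In the table of 6.2, the weight $\epsilon$ occurs once in each $St$, and twice in each summand of $E^{6,1}$. It is also the weight of $\theta_iz_i^2$. It does not occur in $E^{4,2}$ or $E^{2,4}$. Hence $H^6(Q)_\epsilon$ is inflated from $V$, and $F^6H^7(Q)_\epsilon$ has dimension 6.

We now use the spectral sequence of $Y\to Q\to L'$ with coefficients $\mathcal O$. For $j>0$, reduction identifies $H^j(Y;\mathcal O)$ with $\beta H^{j-1}(Y)$. Put $U_i=\langle z_i,l_i\rangle$.

A monomial with $m$ factors from $U_1$ and $n$ from $U_2$ has $\chi$-exponent $m+3n$. So the exponent 4 requires $(m,n)=(1,1),(4,0),(0,4)$, or else $m+n\ge6$. In the last case the monomial has degree at least 8, and it contributes integrally only from degree 9. For $j\le8$ the relevant part of $H^j(Y;\mathcal O)$ is therefore

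$$U_1\otimes U_2\ \ (j=3,4),\qquad\bigoplus_i\Lambda^2U_i\otimes S^2U_i\ \ (j=7),\qquad\bigoplus_iS^4U_i\ \ (j=8).$$

We have $kL'=k[a]/(a^3)\otimes k[a']/(a'^3)$, with $a=-\sum\lambda^{-1}[\lambda]$ and $a'=-\sum\lambda^{-3}[\lambda]$, summed over $\lambda\ne0$. On the modules for $j=3,4,7$, the element $a$ acts as the derivation $z_1\mapsto l_1$, and $a'$ as the derivation $z_2\mapsto l_2$. We count the classes of $\chi'$-exponent 4 mod 8.

The minimal resolution over $k[a]/(a^3)$ contributes the exponents $0,1,3,4,6,7$ in degrees $0,\dots,5$. So $\mathrm{Ext}^n_{k[a]/(a^3)}(k,U_1)$ is one-dimensional, with exponents

$$0,\ 2,\ 3,\ 5,\ 6,\ 0\qquad(n=0,\dots,5).$$

For $a'$ and $U_2$ the exponents are three times these, namely $0,6,1,7,2,0$. By the Künneth formula, the exponent 4 occurs in $H^n(L';U_1\otimes U_2)$ with multiplicities $0,1,2$ for $n=3,4,5$.

The module $S^2U_1$ is free of rank one over $k[a]/(a^3)$. So $H^0$ and $H^1$ of $L'$ with coefficients in $\Lambda^2U_1\otimes S^2U_1$ are one-dimensional, with exponents 1 and 4. For $U_2$ the exponents are 3 and 4. In $S^4U_i$ the only monomial of exponent 4 is $z_i^4$, and it is not invariant.

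It follows that $H^7(Q;\mathcal O)_\epsilon$ has length at most 1, and $H^8(Q;\mathcal O)_\epsilon$ has length at most $2+1+2=5$. Therefore

$$6\le\dim H^7(Q)_\epsilon=\dim H^7(Q;\mathcal O)_\epsilon/3+\dim H^8(Q;\mathcal O)_\epsilon[3]\le6.$$

So $H^7(Q)_\epsilon\subset F^6$, which proves the first claim. Moreover, both integral groups are killed by 3.

If $x\in H^7(Q)_\epsilon$ and $\beta x=0$, then $\delta x\in3H^8(Q;\mathcal O)_\epsilon=0$. So $x$ is the reduction of a class in $H^7(Q;\mathcal O)_\epsilon=\delta H^6(Q)_\epsilon$. Such a class is inflated from $V$, so $x\in F^7$. ∎

**Proposition 6.5**:

(a) $H^n(N)=H^n(\Gamma)$ for $n\le6$, and $H^7(N)\cong H^7(\Gamma)\oplus H^7(Q)^\Gamma$.

(b) Every class in $H^n(N)$ with $0<n\le7$ vanishes on $Z$.

(c) $\dim H^7(Q)^\Gamma\le2$, and this space contains a class $b$ with $\beta b\ne0$ and $b|_Y=0$.

**Proof**: Only $H^*(Q)^C$ contributes to the spectral sequence of the split extension $Q{:}\Gamma$. It vanishes in degrees 1 to 5. By the proof of 6.3, in degree 6 it is built from $St$ and $\theta_1\theta_2$.

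The group $GL_2(9)$ acts on $\theta_1\theta_2$ by $\det^8=1$. Frobenius exchanges the two factors, which have odd degree. So $\gamma$ acts on $\theta_1\theta_2$ by $-1$. Also $H^1(SL_2(5))=H^2(SL_2(5))=0$. Hence $H^i(\Gamma;H^6(Q))=0$ for $i\le2$, which gives (a). Part (b) holds because the table of 6.2 has no terms $E^{0,n}$.

For (c), note that $S^3V_1$ has composition factors $V_1$ and $V_2$. So the $SL_2(5)$-invariants of $\dot z_1S^3V_1\otimes V_2$ have dimension at most one. They contain

$$\dot z_1(l_1^3\otimes e_2-e_1^3\otimes l_2),$$

which is $SL_2(9)$-invariant and has weight $\epsilon$.

The submodule $F^7H^7(Q)^C$ is a sum of copies of $St$, so it splits off and has no invariants. By 6.3, the $SL_2(5)$-invariants of $F^6H^7(Q)^C$ are thus the sum of two lines of weight $\epsilon$, exchanged by $\gamma$. The $\Gamma$-invariants form a line, spanned by a class $b\notin F^7$ of weight $\epsilon$. By 6.4, $\beta b\ne0$.

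The remaining filtration quotients are submodules of the terms in 6.2. The term $E^{5,2}$ has two $SL_2(5)$-invariant lines, exchanged by $\gamma$, so it contributes at most one dimension. The term $E^{3,4}$ has no invariants, and $E^{2,5}_\infty$ contributes nothing by 6.4. This gives the bound.

Finally, $H^7(Y)_\epsilon$ is spanned by the classes $\dot z_iz_i^3$, and $b$ vanishes on $Z$. So $b|_Y=0$. ∎

## §7. THE PRIME 3

The group $S=Q\langle t\rangle$ is a Sylow 3-subgroup of $Ly$, and $A=Y\times\langle t\rangle$ is elementary abelian of order $3^5$. The stabilizer of $L$ in $SL_2(5)$ has order 12, so $\Gamma$ is transitive on the ten lines of $V$.

**Lemma 7.1**:

Every element of order 3 in $Ly$ is conjugate into $Z$. Every class in $H^*(N)$ which vanishes on $A$ comes from $Ly$.

**Proof**: If $v\notin L$, then $((v,z)t)^3=(0,\det(v,tv))\ne1$, and similarly with $t^{-1}$ in place of $t$. So the elements of order 3 in $S$ lie in $A\cup Q$.

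For $x\in A-Z$ we have $C_S(x)=A$. For $x=(v,z)\in Q-A$ we have $C_S(x)=kv\times Z$, which is conjugate to the proper subgroup $Y$ of $A$. In particular $Z$ contains every element of order 3 in $Z(S)$, and 1.2(b) gives the first claim.

Let $P\le S$ be centric, so that $Z\le Z(P)$. If $Z(P)$ has an element of order 3 outside $Z$, then the centralizers just found force $P=A$. Otherwise $Z$ is characteristic in $P$, and $N_{Ly}(P)\le N_{Ly}(Z)=N$. Now apply 1.3. ∎

**Lemma 7.2**:

A class in $H^7(N)$ which vanishes on $Y$ and on $\langle t\rangle$ vanishes on $A$.

**Proof**: Let $s$ be the coordinate on $\langle t\rangle$, and let $x$ be the restriction of the class to $A$. An element of order 4 in $SL_2(5)$ normalizing $\langle t\rangle$, multiplied by a scalar of order 4, inverts $A$. So each monomial in $x$ has an even number of factors. It therefore has either six factors, five of them dotted, or four factors, one of them dotted.

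The $C$-weights of $s,l_1,l_2,z_1,z_2$ are $0,1,3,2,6$ mod 8. No monomial with five dotted factors has weight 0. By hypothesis every monomial of $x$ involves $s$ or $\dot s$, and $\dot ss^3$ does not occur. So $x$ is a combination of monomials obtained by dotting one factor of

$$s\,z_1l_2^2,\qquad s\,z_2l_1^2,\qquad s^2z_1z_2.$$

An element $\lambda\in L'$ fixes $s$ and acts by $l_1\mapsto l_1+c\lambda s$ and $z_1\mapsto z_1+\lambda l_1+c'\lambda^2s$, for constants $c,c'$. It acts on $l_2,z_2$ by the conjugate formulas. So $\lambda x-x$ is a polynomial in $\lambda$ of degree at most 8. It vanishes on $\mathbb F_9$, so all its coefficients vanish.

In the coefficient of $\lambda$, the terms linear in $s,\dot s$ are obtained from the monomials of the first type by replacing $z_1$ with $l_1$. This replacement is injective, so the first type does not occur. The coefficient of $\lambda^3$ excludes the second type in the same way. The terms quadratic in $s,\dot s$ in the coefficient of $\lambda$ then exclude the third. ∎

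**Theorem 7.3**:

$H^n(Ly;\mathbb Z)$ has no 3-torsion for $n\le7$, and the 3-primary part of $H^8(Ly;\mathbb Z)$ is $\mathbb Z/3$.

**Proof**: By 6.5(b) and 7.1, a class in $H^n(Ly)$ with $0<n\le7$ vanishes on every subgroup of order 3. Since $H^*(\Gamma)$ is detected on $\langle t\rangle$, 6.5(a) gives $H^n(Ly)=0$ for $0<n\le6$.

Restriction $H^7(\Gamma)\to H^7(\langle t\rangle)$ is an isomorphism, so $\dim H^7(N)\le3$. Fix $1\ne q\in L$. We claim that restriction

$$H^7(N)\longrightarrow H^7(\langle t\rangle)\oplus H^7(\langle q\rangle)$$

is onto. The class inflated from $\Gamma$ is non-zero on $\langle t\rangle$ and zero on $\langle q\rangle$. So it is enough to find a class which is non-zero on $\langle q\rangle$.

Let $\xi=\dot z_1z_1z_2^2+z_1^2\dot z_2z_2\in H^7(A)$. By the double coset formula, $Tr_A^N\xi$ restricts on $Q$ to the sum of the classes $g\cdot Tr_Y^Q\xi$, over $g\in\Gamma/\langle t\rangle$. Now restrict to $Y$. A term with $gL\ne L$ becomes a transfer from $Z$ to $Y$, which is zero. Each of the 32 terms with $gL=L$ becomes

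$$\sum_{\lambda\in L'}\lambda\xi=-(\dot l_1l_1l_2^2+l_1^2\dot l_2l_2),$$

because this class is invariant under $\Gamma L_1(9)$. It is non-zero on $\langle q\rangle$, and the claim follows. Hence $\dim H^7(Ly)\le1$.

Extend the class $b$ of 6.5(c) to a class on $N$ which vanishes on $\langle t\rangle$. By 7.2 it vanishes on $A$, and by 7.1 it comes from $Ly$. So $H^7(Ly)$ is one-dimensional, and $\beta$ is non-zero on it. The integral statement follows. ∎

## §8. THE CONNECTIVITY OF THE LYONS GROUP

For $p=7,11,31,37,67$ the Sylow $p$-subgroup has order $p$. By 1.2(d) and 1.3,

$$H^*(Ly;\mathbb Z_{(p)})=\mathbb Z_{(p)}[v]/(pv),$$

with $v$ of degree $12,10,12,36,44$ respectively. Classes of coprime orders multiply to zero, so these rings and 4.2 determine the ring $H^*(Ly;\mathbb Z[1/15])$.

**Theorem 8.1**:

$H_i(Ly;\mathbb Z)=0$ for $1\le i\le6$, and $H_7(Ly;\mathbb Z)\cong\mathbb Z/48$.

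**Proof**: For a finite group and $i>0$, we have $H_i(-;\mathbb Z)\cong H^{i+1}(-;\mathbb Z)$. The primes larger than 5 contribute nothing below cohomological degree 10. Now combine 4.2, 5.3 and 7.3. ∎

**Remark**: By the Hurewicz theorem, the plus construction $BLy^+$ is 6-connected, with $\pi_7(BLy^+)\cong\mathbb Z/48$. We do not know whether there is a non-trivial 7-connected finite group.
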